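\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Optimal norm gaps for homomorphisms of Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ and $H$ be locally compact groups. We prove that every algebra homomorphism from $A(G)$ into $B(H)$ of norm less than $(1+\sqrt2)/2$ is contractive, and that this constant is optimal. Neither amenability nor complete boundedness is assumed. We also show that an isomorphism between Fourier algebras, or between Fourier--Stieltjes algebras, is completely isometric if its completely bounded norm is less than $(1+\sqrt3)/2$, which is again optimal. Finally, we describe all such isomorphisms with completely bounded norm less than $1.3968$; their existence forces $G$ and $H$ to be isomorphic.
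\end{abstract}
\maketitle

\section{Introduction and notation}

A locally compact group is determined by the isometric structure of several of its Banach algebras. J.~Wendel \cite{We} proved this for $L_1(G)$, and M.~Walter \cite{Wa} for the Fourier algebra $A(G)$ and the Fourier--Stieltjes algebra $B(G)$. Later H.~L.~Pham \cite{Ph} described all contractive homomorphisms from $A(G)$ into $B(H)$. For abelian groups, N.~Kalton and G.~Wood \cite{KW} found how far such results extend beyond norm one. An isomorphism of group algebras of norm less than $(1+\sqrt3)/2$ is isometric, one of norm less than $\sqrt2$ forces the groups to be isomorphic, and neither constant can be increased.

The corresponding problem for Fourier algebras of arbitrary groups was raised by Y.~Kuznetsova and J.~Roydor \cite{KR}. Write $\|T\|_{(n)}=\|\id_{\bM_n}\otimes T\|$, so that $\|T\|\le\|T\|_{(n)}\le\|T\|_{cb}$. They showed that a homomorphism $T:A(G)\to B(H)$ is completely contractive if $\|T\|_{(2)}<\sqrt5/2$. They also showed that an isomorphism is completely isometric if $\|T\|_{(2)}<\sqrt{3/2}$ (for Fourier algebras) or $\|T\|_{(2)}<\sqrt5/2$ (for Fourier--Stieltjes algebras), and they asked for the optimal constants. For the usual operator norm they obtained a non-explicit bound on the distortion $\|T\|\|T^{-1}\|$. \'E.~Ricard and J.~Roydor \cite{RR} then proved that homomorphisms of norm less than $1.00018$ are contractive, and that isomorphisms of norm less than $1.0005$ are isometric. To our knowledge these are the best bounds in the literature.

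In Section 2 we study isomorphisms by means of the matrix norms. Put
$$\kappa=\sqrt{1+\cos(\pi/10)}=1.3968\ldots$$

\begin{thm}\label{main1}
Let $G$ and $H$ be locally compact groups, and let $T$ be an algebra isomorphism of $A(G)$ onto $A(H)$, or of $B(G)$ onto $B(H)$.
\begin{enumerate}
\item If $\|T\|_{(2)}<(1+\sqrt3)/2$, there are $t_0\in G$ and a topological isomorphism $\tau:H\to G$ such that $Tf(h)=f(t_0\tau(h))$ for all $f$ and $h$. In particular $T$ is completely isometric. The constant is optimal.
\item If $\|T\|_{(3)}<\kappa$, then $G$ and $H$ are topologically isomorphic. More precisely, either $T$ has the form above, or $\|T\|_{cb}=(1+\sqrt3)/2$ and
$$Tf(h)=\begin{cases} f(t_0\tau(h)) & \text{if } h\in K,\\ f(t_0\tau(h)z) & \text{if } h\notin K.\end{cases}$$
Here $t_0\in G$, $\tau:H\to G$ is a topological isomorphism, $K$ is an open subgroup of index $2$ in $H$, and $z$ generates a normal subgroup of order $3$ in $G$.
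\end{enumerate}
\end{thm}

Section 3 contains our main result. It uses only the operator norm.

\begin{thm}\label{main2}
Let $G$ and $H$ be locally compact groups.
\begin{enumerate}
\item Let $T:A(G)\to B(H)$ be a nonzero algebra homomorphism with
$$\|T\|<\frac{1+\sqrt2}{2}=1.2071\ldots$$
Then there are an open subgroup $H_0$ of $H$, elements $h_0\in H$ and $t_0\in G$, and a continuous homomorphism or anti-homomorphism $\tau:H_0\to G$ such that
$$Tf(h)=\begin{cases} f(t_0\tau(h_0^{-1}h)) & \text{if } h\in h_0H_0,\\ 0 & \text{otherwise.}\end{cases}$$
In particular $\|T\|=1$. If $\|T\|_{(2)}<(1+\sqrt2)/2$, then $\tau$ is a homomorphism and $\|T\|_{cb}=1$. The constant is optimal in both statements.
\item Let $T$ be an algebra isomorphism of $A(G)$ onto $A(H)$, or of $B(G)$ onto $B(H)$, with $\|T\|<(1+\sqrt2)/2$. Then $Tf(h)=f(t_0\tau(h))$ for some $t_0\in G$ and some topological isomorphism or anti-isomorphism $\tau:H\to G$. In particular $T$ is isometric.
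\end{enumerate}
\end{thm}

Thus the first gap in the set of norms of homomorphisms is exactly the interval $(1,(1+\sqrt2)/2)$, for the operator norm as well as for the completely bounded norm. We do not claim that the constants in the second parts of the two theorems are optimal; see Remarks \ref{open1} and \ref{open2}.

As in \cite{KR} and \cite{RR}, we argue by duality: we bound the failure of $T^*$ to be multiplicative, or Jordan multiplicative, and then use that group elements are far apart. Theorem \ref{main1}(1) rests on an exact evaluation of the $2\times2$ matrix test of \cite{KR}. The exceptional maps in Theorem \ref{main1}(2) are non-abelian versions of those in \cite{KW}. The constant $(1+\sqrt2)/2$ comes from S.~Saeki's theorem on idempotent measures \cite{Sa}. We apply that theorem along cyclic subgroups, as J.~Mudge and H.~L.~Pham \cite{MP} did for idempotent completely bounded multipliers. Their next step uses Schur multipliers, which the operator norm does not control. We replace it by testing $T^*$ on sums of two orthogonal elements with a free relative phase, and by measuring the Jordan defect in an $L_2$-norm. The resulting inequality has the same threshold as Saeki's theorem.

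We now fix notation, referring to \cite{E} and \cite{ER} for background. Recall that $A(G)^*=VN(G)$ and $B(H)^*=W^*(H)$, and let $\lambda$ and $\omega$ be the regular and the universal representation. We write $G_d$ for $G$ with the discrete topology, and we identify group elements with the corresponding unitaries of $C^*(H_d)$ and $VN(G_d)$. The canonical trace of $VN(G_d)$ is denoted $\tr$, and $\|x\|_2=\tr(x^*x)^{1/2}$. The elements of $G$ are orthonormal for this norm. Haar measures of compact groups are normalized.

Let $T:A(G)\to B(H)$ be a nonzero homomorphism; it is automatically bounded. Since the spectrum of $A(G)$ is $G$, there are a nonempty open set $\Omega\subset H$ and a continuous map $\alpha:\Omega\to G$ such that $Tf=f\circ\alpha$ on $\Omega$ and $Tf=0$ off $\Omega$. We claim that there is a linear map
$$\Phi:C^*(H_d)\to VN(G_d),\qquad \Phi(h)=\begin{cases}\alpha(h)&\text{if }h\in\Omega,\\0&\text{otherwise,}\end{cases}$$
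with $\|\Phi\|_{(n)}\le\|T\|_{(n)}$ for all $n\geq 1$. Indeed, $T^*(\omega_h)$ is $\lambda_{\alpha(h)}$ or $0$. So $\Phi$ is the composition of the $*$-homomorphism $h\mapsto\omega_h$, the map $T^*$, and the map $\lambda_g\mapsto g$. The last map is a $*$-homomorphism on the $C^*$-algebra generated by $\lambda(G)$. To see this, consider the vector states given by normalized indicator functions of small neighbourhoods of $e$. They converge at $\lambda_g$ to $\tr(g)$, and the GNS representation of the limit state is the regular representation of $G_d$.

For $h_0\in\Omega$ we may replace $\Omega$ by $h_0^{-1}\Omega$ and $\alpha$ by $h\mapsto\alpha(h_0)^{-1}\alpha(h_0h)$, without changing the norms of $\Phi$. Then $e\in\Omega$ and $\alpha(e)=e$, and we say that $\alpha$ is \emph{normalized}. When $T$ is defined on $B(G)$, the symbols $\Omega$, $\alpha$ and $\Phi$ refer to its restriction to $A(G)$.

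\section{The almost completely contractive case}

For $y\in H$, set
$$D_y=\{\alpha(x)^{-1}\alpha(xy): x,\,xy\in\Omega\},\qquad D'_y=\{\alpha(yx)\alpha(x)^{-1}: x,\,yx\in\Omega\}.$$
The map $x\mapsto\Phi(x^*)^*$ has the same matrix norms as $\Phi$ and corresponds to $h\mapsto\alpha(h^{-1})^{-1}$. This symmetry exchanges left and right, so the bounds on the cardinality of $D_y$ proved below also hold for $D'_y$.

\begin{lem}\label{columns}
Let $d_1,\dots,d_n\in D_y$, and let $\zeta_1,\dots,\zeta_n\in\bT$ have sum $0$. Then
$$\Big\|\sum_i\zeta_id_i\Big\|\le n\big(\|\Phi\|_{(n)}^2-1\big).$$
\end{lem}

\begin{proof}
Write $d_i=\alpha(x_i)^{-1}\alpha(x_iy)$. Let $X$ be the $n\times2$ matrix over $C^*(H_d)$ with rows $(x_i,\ \zeta_ix_iy)$. Then $X^*X=n1$. The image $Y$ of $X$ under $\Phi$ satisfies
$$Y^*Y=\begin{bmatrix}n&s\\s^*&n\end{bmatrix},\qquad s=\sum_i\zeta_id_i.$$
Hence $n+\|s\|=\|Y\|^2\le n\|\Phi\|_{(n)}^2$.
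\end{proof}

\begin{lem}\label{values}
Let $y\in H$.
\begin{enumerate}
\item If $\|\Phi\|_{(2)}<(1+\sqrt3)/2$, then $D_y$ has at most one element.
\item If $\|\Phi\|_{(3)}<\kappa$, then $D_y$ has at most two elements, and $d^{-1}d'$ has order $3$ for distinct $d,d'\in D_y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d\ne d'$ be in $D_y$ and put $w=d^{-1}d'$. By Lemma \ref{columns},
$$\|1-w\|\le 2\big(\|\Phi\|_{(2)}^2-1\big).$$
The spectrum of $w$ is the group of $m$-th roots of unity if $w$ has order $m$, and is $\bT$ if $w$ has infinite order. So $\|1-w\|=2\cos(\pi/2m)$ if $w$ has odd order $m$, and $\|1-w\|=2$ otherwise. In case (1) we get $\|1-w\|<\sqrt3$, which is impossible. In case (2) we get $\|1-w\|<2\cos(\pi/10)$, so $m=3$.

In case (2), suppose that $d_1,d_2,d_3\in D_y$ are distinct. Put $a=d_1^{-1}d_2$ and $b=d_2^{-1}d_3$. Then $a$, $b$ and $ab$ have order $3$. Therefore $\Gamma=\langle a,b\rangle$ is a quotient of the Euclidean triangle group $\langle a,b\mid a^3,b^3,(ab)^3\rangle\cong\bZ^2\rtimes\bZ_3$, and in particular $\Gamma$ is amenable.

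Let $j=e^{2\pi i/3}$. We claim that $\Gamma$ has a character with $\chi(a)=\chi(b)=j$. The triangle group has such a character, and its kernel is the translation subgroup $\bZ^2$. If this character does not factor through $\Gamma$, then $\Gamma$ is the image of $\bZ^2$, so it is abelian. As $ab\neq e$, either $a=b$ or $\Gamma\cong\bZ_3^2$, and the claim holds in both cases.

By amenability $\chi$ extends to the reduced $C^*$-algebra of $\Gamma$. Thus
$$\|d_1+\bar jd_2+\bar j^2d_3\|=\|1+\bar ja+\bar j^2ab\|\ge3.$$
Lemma \ref{columns} now gives $\|\Phi\|_{(3)}\ge\sqrt2>\kappa$, a contradiction.
\end{proof}

The next lemma lets us treat Fourier and Fourier--Stieltjes algebras together. Similar arguments appear in \cite{Ph} and \cite{KR}.

\begin{lem}\label{iso}
Let $T$ be an isomorphism of $A(G)$ onto $A(H)$, or of $B(G)$ onto $B(H)$. Suppose that $\Omega$ is closed; this holds in particular if every $D_y$ is finite. Then $\Omega=H$, we have $Tf=f\circ\alpha$ for all $f$, and $\alpha$ is a homeomorphism onto a dense subset of $G$.
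\end{lem}

\begin{proof}
Assume first that every $D_y$ is finite, and let $h_i\in\Omega$ be a net converging to $h$. Choose $y$ with $hy\in\Omega$. Eventually $h_iy\in\Omega$ and $\alpha(h_i)\in\alpha(h_iy)D_y^{-1}$, so a subnet of $\alpha(h_i)$ converges to some $g\in G$. Then $Tu(h)=u(g)$ for all $u\in A(G)$, whence $h\in\Omega$. So $\Omega$ is closed.

Given $h\in\Omega$, choose $u\in A(G)$ with $u(\alpha(h))=1$. As $A(G)$ is an ideal of $B(G)$, we have $Tf(h)=T(fu)(h)=f(\alpha(h))$ for every $f$ in the domain of $T$. Since $T$ is injective and $A(G)$ is regular, $\alpha(\Omega)$ is dense in $G$. If $v\in A(H)$ vanishes on $\Omega$, then $T^{-1}v$ vanishes on $\alpha(\Omega)$, so $v=0$. Hence $\Omega$ is dense, and $\Omega=H$.

Finally, let $O$ be a neighbourhood of $h$. Take $v\in A(H)$ vanishing off $O$ with $v(h)\neq0$. The open set $\{T^{-1}v\ne0\}$ contains $\alpha(h)$, and its preimage under $\alpha$ lies in $O$. So $\alpha$ is injective and its inverse is continuous.
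\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(1)]
By Lemmas \ref{values} and \ref{iso}, $\Omega=H$. Put $t_0=\alpha(e)$ and $\tau=t_0^{-1}\alpha$. Since $D_y=\{\tau(y)\}$ for all $y$, the map $\tau$ is a homomorphism. Its range is a dense, locally compact subgroup of $G$. Locally compact subgroups are closed, so $\tau$ is onto. Optimality is shown in Remark \ref{z6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(2)]
Again $\Omega=H$, and we normalize $\alpha$ at $e$. Consider the closed subgroups
\begin{align*}
K_l&=\{x:\alpha(xy)=\alpha(x)\alpha(y)\text{ for all }y\},\\
K_r&=\{y:\alpha(xy)=\alpha(x)\alpha(y)\text{ for all }x\}.
\end{align*}
Note that $y\in K_r$ if and only if $D_y$ has one element.

\emph{Step 1: both subgroups have index at most $2$.} By symmetry it suffices to treat $K_r$. Suppose that $y_0,y_1,y_2$ lie in distinct left cosets of $K_r$, and set
$$p(x)=\alpha(xy_0)^{-1}\alpha(xy_1),\qquad q(x)=\alpha(xy_0)^{-1}\alpha(xy_2).$$
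By Lemma \ref{values}, each of the functions $p$, $q$ and $p^{-1}q$ takes exactly two values.

Suppose that the pair $(p,q)$ takes only two values, attained at $x_0$ and $x_1$. Then each of $p$, $q$, $p^{-1}q$ separates $x_0$ from $x_1$. This means that the three elements $\alpha(x_1y_k)\alpha(x_0y_k)^{-1}$ of $D'_{x_1x_0^{-1}}$ are distinct, contrary to Lemma \ref{values}.

So $(p,q)$ takes at least three values. We can then find $x_0,x_1,x_2$, and $u,v$ of order $3$, such that
$$p(x_1)=up(x_0),\quad q(x_1)=q(x_0),\quad p(x_2)=p(x_0),\quad q(x_2)=vq(x_0).$$
Since $p^{-1}q$ takes two values, $v=u^{-1}$. Multiply the rows of the matrix $[\alpha(x_iy_k)]$ on the left by $\alpha(x_iy_0)^{-1}$, and its columns on the right by $e$, $p(x_0)^{-1}$, $q(x_0)^{-1}$. The entries now lie in $\langle u\rangle$, and the character $u\mapsto j=e^{2\pi i/3}$ turns the matrix into
$$M=\begin{bmatrix}1&1&1\\1&j&1\\1&1&\bar j\end{bmatrix}.$$
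For every scalar unitary $[m_{ik}]$, the matrix $[m_{ik}x_iy_k]$ is unitary, so $\|[m_{ik}M_{ik}]\|\le\|\Phi\|_{(3)}$. Choose $[m_{ik}]$ so that $\sum m_{ik}M_{ik}$ is the trace norm of $M$, and test on constant vectors. This gives
$$s_1+s_2+s_3\le3\|\Phi\|_{(3)},$$
where $s_1,s_2,s_3$ are the singular values of $M$.

We have $\sum s_i^2=9$, so $\sum s_i\ge3$, and $s_1s_2s_3=|\det M|=3$. The matrix $M$ has six nonzero $2\times2$ minors, each of modulus $\sqrt3$, so $\sum_{i<k}s_i^2s_k^2=18$. Hence
$$\Big(\sum_{i<k}s_is_k\Big)^2=18+6\sum s_i\ge36,\qquad\Big(\sum s_i\Big)^2\ge9+12=21.$$
Therefore $\|\Phi\|_{(3)}\ge\sqrt{21}/3>\kappa$, a contradiction.

\emph{Step 2: correction of $\alpha$.} If $K_l=H$ or $K_r=H$, then $\alpha$ is a homomorphism and we conclude as in (1). Otherwise both subgroups have index $2$, so they are open. Let $l,r:H\to\{0,1\}$ be the indicator functions of their complements. The element $\alpha(x)^{-1}\alpha(xy)\alpha(y)^{-1}$ depends only on $K_lx$ and $yK_r$. Thus there is $z\neq e$ with
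$$\alpha(xy)=\alpha(x)z^{l(x)r(y)}\alpha(y)\qquad(x,y\in H),$$
and $z$ has order $3$ by Lemma \ref{values}. Take $x\notin K_l$ and $x'\notin K_r$, and expand $\alpha(xyx')$ in the two possible ways. This gives
\begin{equation}\label{conj}
\alpha(y)z^{1-2l(y)}=z^{1-2r(y)}\alpha(y)\qquad(y\in H).
\end{equation}
Put $\tau(h)=\alpha(h)z^{-l(h)}$. Clearly $\tau(xy)=\tau(x)\tau(y)$ if $x\in K_l$. If $x\notin K_l$, then $z^3=e$ and \eqref{conj} give
$$\tau(xy)=\alpha(x)z^{-1}z^{1-2r(y)}\alpha(y)z^{l(y)-1}=\tau(x)\alpha(y)z^{-l(y)}=\tau(x)\tau(y).$$
So $\tau$ is a continuous homomorphism.

\emph{Step 3: $\tau$ is a topological isomorphism.} Let $K=K_l$ and $s\notin K$. By Lemma \ref{iso}, the subgroup $L=\tau(K)=\alpha(K)$ is locally compact, hence closed. So $\alpha(H)=L\sqcup\tau(s)Lz$ is closed and dense, and it equals $G$. By \eqref{conj}, $\langle z\rangle$ is then normal in $G$.

If $z\notin L$, then $z$ and $z^2$ belong to $\tau(s)Lz$. So $e$ and $z$ belong to $\tau(s)L$, which gives $z\in L$ after all. Hence $z\in L$ and $\tau(sK)=G\setminus L$. Thus $\tau$ is bijective, and it is a homeomorphism because $\alpha$ is.

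\emph{Step 4: the norm.} Identify $H$ with $G$ by means of $\tau$. Let $\sigma$ be the automorphism of $VN(G)$, respectively $W^*(G)$, that multiplies each group element $h$ by $(-1)^{l(h)}$. Then
$$T^*(x)=x\,\frac{1+z}2+\sigma(x)\,\frac{1-z}2 .$$
The projection $P=(1+z+z^2)/3$ is central, and $T^*(x)P=xP$. On $1-P$, the operators $(1+z)/2$ and $(1-z)/2$ have norms $1/2$ and $\sqrt3/2$. So $\|T\|_{cb}\le(1+\sqrt3)/2$. Equality holds by Lemma \ref{values}(1), since $\alpha$ is not a homomorphism.
\end{proof}

\begin{rem}\label{z6}
On $\bZ_6$, let $\alpha(h)=h$ for even $h$ and $\alpha(h)=h+2$ for odd $h$. This bijection fixes $0$ and is not a homomorphism. By Step 4, the automorphism $f\mapsto f\circ\alpha$ of $A(\bZ_6)=B(\bZ_6)$ has completely bounded norm $(1+\sqrt3)/2$. This is also its operator norm, because the group is abelian. So the constant of Theorem \ref{main1}(1) is optimal; compare \cite[Example 2]{KW}.
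\end{rem}

\begin{rem}\label{open1}
By \cite[Example 1]{KW}, there is an isomorphism of norm $\sqrt2$ between $A(\bZ_4)$ and $A(\bZ_2\times\bZ_2)$. Hence the largest constant $c$ such that $\|T\|_{cb}<c$ implies $G\cong H$ lies between $1.3968\ldots$ and $1.4142\ldots$. We have not been able to prove that it equals $\sqrt2$. If $G$ has no nontrivial element of odd order, the proof of Lemma \ref{values} shows that Theorem \ref{main1}(1) holds under the weaker hypothesis $\|T\|_{(2)}<\sqrt2$. The same example shows that this is optimal for such groups.
\end{rem}

\section{The almost contractive case}

We begin with two inequalities that take the place of the matrix tests.

\begin{lem}\label{phase}
Let $E$ be a projection and $N$ a bounded operator on a Hilbert space, and let $C\ge1$. Suppose that $\|E+wN\|\le C$ for all $w\in\bT$. Then
\begin{enumerate}
\item $E(N^*N+NN^*)E\le2C(C-1)E$;
\item $N_0^*N_0+N_0N_0^*\le4(C-1)^2E$, where $N_0=ENE$.
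\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi$ be a unit vector in the range of $E$. Put
$$\rho=\|N\xi\|^2+\|N^*\xi\|^2,\qquad \xi_w=\xi+\bar wN^*\xi/C,\qquad\eta_w=\xi+wN\xi/C.$$
Integrate the inequality
$$\operatorname{Re}\langle(E+wN)\xi_w,\eta_w\rangle\le\frac C2\big(\|\xi_w\|^2+\|\eta_w\|^2\big)$$
over $w\in\bT$. The result is $1+\rho/C\le C+\rho/(2C)$, which is (1).

Compressing by $E$ gives $\operatorname{Re}(wN_0)\le(C-1)E$ for all $w$. Using this for $\pm w$, we get $(\operatorname{Re}(wN_0))^2\le(C-1)^2E$. Integration over $w$ gives (2).
\end{proof}

In the next three lemmas $\alpha$ is normalized and
$$C=\|\Phi\|<\frac{1+\sqrt2}2.$$
Since $C\geq1$, this condition says exactly that $C(C-1)<1/4$. We use Saeki's theorem \cite{Sa} in the following form: a nonempty set $S\subset\bZ$ with $\|1_S\|_{B(\bZ)}<(1+\sqrt2)/2$ is a coset of a subgroup.

\begin{lem}\label{lines}
If $x,y\in\Omega$, then $yx^{-1}y\in\Omega$ and $\alpha(yx^{-1}y)=\alpha(y)\alpha(x)^{-1}\alpha(y)$. Moreover, for $a\in\Omega$ and $U=\alpha(a)$,
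$$\Phi(\varphi(a))=\varphi(U)\quad(\varphi\in C(\bT)),\qquad\Phi(aha)=U\Phi(h)U\quad(h\in H).$$
\end{lem}

\begin{proof}
Let $S=\{n\in\bZ:\Phi(a^n)=U^n\}$. Let $\mathbb E$ be the trace-preserving conditional expectation onto the von Neumann algebra of the cyclic group $\langle U\rangle$. For a character $\chi$ of $\langle U\rangle$ and a finitely supported sequence $(c_n)$, we have
$$\Big|\sum_nc_n\chi(U)^{-n}\chi\big(\mathbb E\Phi(a^n)\big)\Big|\le C\Big\|\sum_nc_n\chi(U)^{-n}a^n\Big\|\le C\sup_{t\in\bT}\Big|\sum_nc_nt^n\Big|.$$
The average over $\chi$ of the sum on the left is $\sum_{n\in S}c_n$. So $\|1_S\|_{B(\bZ)}\le C$, and $S$ is a coset. As it contains $0$ and $1$, it is $\bZ$. This proves the formula for $\Phi(\varphi(a))$.

Now normalize $\alpha$ at $x$ instead, and apply this with $a=x^{-1}y$ and $n=2$. This gives the first assertion. It follows that $aha\in\Omega$ and $\alpha(aha)=U\alpha(h)U$ for $h\in\Omega$. The same applies to $a^{-1}$, so $h\notin\Omega$ implies $aha\notin\Omega$. This proves the last formula.
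\end{proof}

\begin{lem}\label{jordan}
Let $a,b\in\Omega$, and put $U=\alpha(a)$ and $V=\alpha(b)$. Then $J=\Phi(ab+ba)-UV-VU$ satisfies
\begin{equation}\label{key}
\|J\|_2^2\le16\,C(C-1)<4 .
\end{equation}
If moreover $ab\in\Omega$, then $\alpha(ab)\in\{UV,VU\}$ and $J=0$.
\end{lem}

\begin{proof}
Let $I$ be the open arc centred at $1$ of measure $\delta<1$, so that $|1-s|\le\pi\delta$ on $I$. For $t\in\bT$, set
$$y_t=\tfrac14(1-ta)\,b\,(1-ta),\qquad N_t=\Phi(y_t),\qquad E_t=1_I(tU).$$
Represent $C^*(H_d)$ faithfully on a Hilbert space and let $P=1_I(ta)$. Then $\|Py_t\|$ and $\|y_tP\|$ are at most $\pi\delta/2$. So $y_t$ is within $\pi\delta$ of the contraction $(1-P)y_t(1-P)$. Consequently
$$\|\varphi(ta)+wy_t\|\le1+\pi\delta$$
for every $w\in\bT$ and every continuous $\varphi$ with $0\le\varphi\le1_I$. Apply $\Phi$ and let $\varphi$ increase to $1_I$. By Lemma \ref{lines}, we obtain $\|E_t+wN_t\|\le C_\delta$, where $C_\delta=(1+\pi\delta)C$. Taking the trace in Lemma \ref{phase}(1) gives
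$$\|N_tE_t\|_2^2+\|E_tN_t\|_2^2\le2C_\delta(C_\delta-1)\tr(E_t).$$

By Lemma \ref{lines} again,
$$4N_t=V-t\Phi(ab+ba)+t^2UVU=(1-tU)V(1-tU)-tJ .$$
When $(1-tU)V(1-tU)$ is multiplied by $E_t$ on either side, its norm is at most $2\pi\delta$. Hence, uniformly in $t$,
$$\|JE_t\|_2^2+\|E_tJ\|_2^2\le\big(32C(C-1)+O(\delta)\big)\tr(E_t).$$
Since $\int_\bT E_t\,dt=\delta1$, integration over $t$ yields $2\|J\|_2^2\le32C(C-1)+O(\delta)$. Letting $\delta\to0$ proves \eqref{key}.

Now suppose that $ab\in\Omega$, and let $W=\alpha(ab)$. We have $ba=a\big(b(ab)^{-1}b\big)a$. So Lemma \ref{lines} shows that $ba\in\Omega$, with
$$W':=\alpha(ba)=UVW^{-1}VU.$$
Thus $W'=VU$ if and only if $W=UV$, and $W'=UV$ if and only if $W=VU$. If $W\notin\{UV,VU\}$, the sets $\{W,W'\}$ and $\{UV,VU\}$ are therefore disjoint. Then $\|J\|_2^2=\|W+W'\|_2^2+\|UV+VU\|_2^2\ge4$, which contradicts \eqref{key}. So $W\in\{UV,VU\}$, and $J=0$.
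\end{proof}

When $ab\notin\Omega$, the defect $J=-UV-VU$ may have $\|J\|_2^2=2$, which \eqref{key} does not exclude. This case needs different test elements.

\begin{lem}\label{subgroup}
The set $\Omega$ is a subgroup of $H$.
\end{lem}

\begin{proof}
By Lemma \ref{lines}, $\Omega$ is closed under inverses. Suppose that $a,b\in\Omega$ and $ab\notin\Omega$, and put $U=\alpha(a)$ and $V=\alpha(b)$. The set $\{n\in\bZ:a^nb\in\Omega\}$ contains $0$ but not $1$. By Lemma \ref{lines} it is stable under $(m,n)\mapsto2n-m$. Hence it equals $k\bZ$, where $k=0$ or $k\ge2$.

If $m-n\notin k\bZ$, then $\Phi(a^mba^n)=U^n\Phi(a^{m-n}b)U^n=0$. If $m-n\in k\bZ$, then Lemma \ref{jordan} applies to $a^{m-n}$ and $b$, and gives
$$\Phi(a^mba^n+a^nba^m)=U^n\Phi(a^{m-n}b+ba^{m-n})U^n=U^mVU^n+U^nVU^m.$$
Let $R=\{\zeta\in\bT:\zeta^k=1\}$; thus $R=\bT$ if $k=0$. These identities show that
\begin{equation}\label{average}
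\Phi\big(\psi(ta)\,b\,\psi(ta)\big)=\int_R\psi(t\zeta U)\,V\,\psi(t\bar\zeta U)\,d\zeta\qquad(t\in\bT)
\end{equation}
for trigonometric polynomials $\psi$, and hence for all $\psi\in C(\bT)$.

Let $\theta=1/k$ if $k\ge2$, and $\theta=1/10$ if $k=0$. Fix an open arc $I$ of measure $\theta$, and put $E_t=1_I(tU)$. Choose nonnegative continuous functions $\varphi_n\uparrow1_I$ and $\psi_n\uparrow1_{\bT\setminus\bar I}$. Since $\varphi_n\psi_n=0$, the element
$$\varphi_n(ta)+w\,\psi_n(ta)\,b\,\psi_n(ta)$$
is a contraction for all $t,w\in\bT$.

The unitary $U$ has only finitely many eigenvalues, possibly none. So $\psi_n(sU)\to1-E_s$ strongly for all but finitely many $s$. In what follows we discard finitely many values of $t$. Then $\int_RE_{t\zeta}\,d\zeta=\theta1$, and for $k\ge2$ the projections $E_{t\zeta}$, $\zeta\in R$, are mutually orthogonal. Apply $\Phi$, use \eqref{average}, and let $n\to\infty$. We obtain $\|E_t+wN_t\|\le C$ for all $w\in\bT$, where
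$$N_t=\int_R(1-E_{t\zeta})V(1-E_{t\bar\zeta})\,d\zeta=(1-2\theta)V+\int_RE_{t\zeta}VE_{t\bar\zeta}\,d\zeta .$$

\emph{Case $k=0$.} By the Cauchy--Schwarz inequality, the last integral has norm at most $\theta$. So $\|N_t-V\|\le3/10$. Choose $t$ with $E_t\ne0$. Lemma \ref{phase}(1) gives $C(C-1)\ge(7/10)^2>1/4$, a contradiction.

For $k\ge2$, orthogonality gives
\begin{align*}
N_tE_t&=(1-\theta)E_tVE_t+(1-2\theta)(1-E_t)VE_t,\\
E_tN_t&=(1-\theta)E_tVE_t+(1-2\theta)E_tV(1-E_t).
\end{align*}

\emph{Case $k\ge4$.} Both operators have $L_2$-norm at least $(1-2\theta)\|E_t\|_2\ge\|E_t\|_2/2$. Choose $t$ with $E_t\neq0$. Lemma \ref{phase}(1) gives $C(C-1)\ge1/4$, a contradiction.

\emph{Case $k=2$ or $3$.} Here we use $E_tN_tE_t=(1-\theta)E_tVE_t$. Taking the trace in Lemma \ref{phase}(2) gives
$$(1-\theta)^2\tr(E_tVE_tV^*)\le2(C-1)^2\tr(E_t).$$
Let $c_n$ be the Fourier coefficients of $1_I$, so that $c_0=\theta$. The $L_2(\tr)$-valued function $t\mapsto E_t$ has Fourier coefficients $c_nU^n$. The trace of a group element is $0$ or $1$, so Parseval's identity gives
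$$\int_\bT\tr(E_tVE_tV^*)\,dt=\sum_n|c_n|^2\tr(U^{-n}VU^nV^{-1})\ge\theta^2 .$$
Also $\int_\bT\tr(E_t)\,dt=\theta$. Hence $(C-1)^2\ge\theta(1-\theta)^2/2$, and the right side is $1/16$ or $2/27$. So $C\ge5/4$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) Choose $h_0\in\Omega$, and put $t_0=\alpha(h_0)$, $H_0=h_0^{-1}\Omega$ and $\tau(h)=t_0^{-1}\alpha(h_0h)$. By Lemma \ref{subgroup}, $H_0$ is an open subgroup. By Lemma \ref{jordan},
$$\tau(ab)\in\{\tau(a)\tau(b),\ \tau(b)\tau(a)\}\qquad(a,b\in H_0).$$
A theorem of W.~R.~Scott \cite{Sc} states that a map between groups with this property is a homomorphism or an anti-homomorphism. This gives the formula for $T$.

Translations, inversion, composition with a continuous homomorphism, and extension by zero from an open subgroup are all contractive on Fourier--Stieltjes algebras (see \cite{E}, \cite{Ph}). So $\|T\|=1$. If $\|T\|_{(2)}<(1+\sqrt2)/2$, then $\tau$ is a homomorphism by Lemma \ref{values}(1), and $T$ is completely contractive by \cite[Proposition 3.1]{IS}.

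For optimality, let $G$ be arbitrary, let $H=\bZ_4$, and use Saeki's idempotent: $Tf=f(e)1_{\{0,1\}}$. This is a homomorphism of rank one, and
$$\|T\|_{cb}=\|T\|=\|1_{\{0,1\}}\|_{B(\bZ_4)}=\frac14\sum_{n=0}^3|1+i^n|=\frac{1+\sqrt2}2 .$$

(2) Apply (1) to the restriction of $T$ to $A(G)$. The set $\Omega$ is an open coset, so it is closed. By Lemma \ref{iso}, $\Omega=H$, and we may take $h_0=e$. The same lemma shows that $Tf(h)=f(t_0\tau(h))$ for all $f$, and that $\tau$ is a homeomorphism onto a dense subgroup of $G$. This subgroup is locally compact, hence closed, so $\tau$ is onto.
\end{proof}

\begin{rem}\label{open2}
The map showing that Theorem \ref{main2}(1) is sharp is not an isomorphism. Let $c$ be the largest constant such that every isomorphism of Fourier algebras of norm less than $c$ is isometric. Theorem \ref{main2}(2) and Remark \ref{z6} give
$$\frac{1+\sqrt2}2\le c\le\frac{1+\sqrt3}2 .$$
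The upper value is the correct one for abelian groups \cite{KW} and, by Theorem \ref{main1}, for the completely bounded norm. We do not know whether it is also correct for the operator norm on arbitrary groups.
\end{rem}

\end{document}
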